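# A one-coordinate proof of the tight lower bound for linear sketches of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Nguyễn, Polyanskiy and Wu proved that, for $p>2$, a linear sketch approximating the $\ell_p$ norm on $\mathbb R^n$ needs $\Omega(n^{1-2/p}\log n)$ rows. We give a short proof using only the Gaussian density, the mean value theorem, and the inequalities of Markov and Cauchy–Schwarz. We smooth the decoder and treat one coordinate at a time, so no mixture distribution or correlation between columns has to be analysed. As a separate application, we close the gap in the dependence on the accuracy $\varepsilon$ left by Ganguly and Woodruff.

## 1. The theorem, previous work, and what is new

A *linear sketch with $m$ rows* consists of a random matrix $A\in\mathbb R^{m\times n}$ and a measurable decoder $f$. On input $x\in\mathbb R^n$ it outputs $f(A,Ax)$.

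**Theorem 1** (Andoni, Nguyễn, Polyanskiy and Wu [1]). *For every $p\in(2,\infty)$ there is $C_p>0$ with the following property. If a linear sketch with $m$ rows satisfies*
$$\Pr\Big(\tfrac12\|x\|_p\le f(A,Ax)\le 2\|x\|_p\Big)\ge \tfrac{99}{100}\qquad\text{for every }x\in\mathbb R^n,$$
*then $m\ge C_p\,n^{1-2/p}\ln n$.*

**Previous work.** Theorem 1 matches the upper bound of Andoni, Krauthgamer and Onak [2]. The sketching lower bound without the logarithm is due to Price and Woodruff [3]. Li and Woodruff [4] extended that bound to $\Omega(n^{1-2/p}\varepsilon^{-2})$ for relative error $\varepsilon$.

The simplest earlier proof of Theorem 1 that we know is the original one. It compares a Gaussian vector with a Gaussian vector that has a spike in a random coordinate. After orthonormalizing the rows of $A$ and discarding the long columns, it has three main steps.

1. Bound the total variation distance between a Gaussian and a mixture of Gaussians by their $\chi^2$-divergence.
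2. Express this divergence, by a formula of Ingster and Suslina [5], through a double sum of terms $\exp(Cn^{2/p}\langle A_i,A_j\rangle)$ over pairs of columns.
3. Estimate the double sum, using the Frobenius norm of $A^{\mathsf T}A$ and a power series expansion.

Ganguly and Woodruff [6] extended the same method to small failure probabilities. The bound for integer sketches in [7] is deduced from theirs.

**What is new.** We keep two ideas from [1]: the spiked Gaussian inputs, and the observation that many columns are short. We replace steps 1–3 by a direct argument about the decoder.

- After Gaussian smoothing, any test has gradient of length at most $1$. A typical partial derivative therefore has size $O(n^{-1/2})$.
- To detect a spike of height $L\approx n^{1/p}$, that derivative must reach about $1/L$ somewhere on the way to the spike.
- Moving this far along a typical coordinate can amplify it by at most $\exp(O(L^2m/n))$.

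For $p>2$ the required amplification $\sqrt n/L$ is a positive power of $n$. This forces $L^2m/n\gtrsim\ln n$, which is the theorem.

The tools themselves are classical. The gradient bound is a standard property of Gaussian smoothing, and passing to a coordinate of low influence is familiar from the analysis of Boolean functions. Inequality (1) below is the Cameron–Martin formula followed by Cauchy–Schwarz, and is the Euclidean case of Wang's Harnack inequality [8]. Our contribution is to combine them into Lemma 2 and to prove Theorem 1 from it.

Section 2 is the entire proof of Theorem 1 and relies on no cited result. Section 3 uses the same lemma to prove a stronger bound, which to our knowledge is new.

## 2. Proof of Theorem 1

Let $g,h$ be independent $N(0,I_n)$ vectors, with density $\gamma$, and put $y=g+h$. For $v\in\mathbb R^n$ we have $\gamma(z-v)=\gamma(z)\,e^{\langle z,v\rangle-\|v\|_2^2/2}$ and $\mathbb E\,e^{2\langle g,v\rangle}=e^{2\|v\|_2^2}$. So for every bounded measurable $G$, Cauchy–Schwarz gives
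$$\big(\mathbb E\,G(g+v)\big)^2=\Big(\mathbb E\big[G(g)\,e^{\langle g,v\rangle-\|v\|_2^2/2}\big]\Big)^2\le e^{\|v\|_2^2}\;\mathbb E\,G(g)^2. \tag{1}$$

**Lemma 2.** *Fix a matrix $A$. Let $P$ be the orthogonal projection onto its row space, and let $\tau_i=\|Pe_i\|_2^2$. Let $\phi:\mathbb R^n\to[0,1]$ be measurable, with $\phi(x)$ depending only on $Ax$. For $L>0$ put $\Delta_i=\mathbb E[\phi(y+Le_i)-\phi(y)]$. Then*
$$\sum_{i=1}^n \Delta_i^2\,e^{-L^2\tau_i}\le L^2 .$$

*Proof.* Let $F(x)=\mathbb E\,\phi(x+h)=\int\phi(z)\gamma(z-x)\,dz$. Differentiating under the integral gives $\nabla F(x)=\mathbb E[h\,\phi(x+h)]$. Thus $\langle u,\nabla F(x)\rangle\le\mathbb E|\langle u,h\rangle|\le1$ for every unit vector $u$, that is,
$$\sum_i\big(\partial_iF(x)\big)^2\le1\qquad\text{for all }x. \tag{2}$$

Fix $i$. The mean value theorem, applied to $s\mapsto\mathbb E\,F(g+se_i)$, gives an $s\in[0,L]$ with
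$$\Delta_i=L\;\mathbb E\,\partial_iF(g+se_i).$$
The function $\phi$ is invariant under translations by $\ker A$, hence so are $F$ and $\partial_iF$. Since $e_i-Pe_i\in\ker A$, we may replace $se_i$ by $v=sPe_i$, which satisfies $\|v\|_2^2\le L^2\tau_i$. Now (1) gives
$$\Delta_i^2\,e^{-L^2\tau_i}\le L^2\;\mathbb E\big(\partial_iF(g)\big)^2 .$$
Sum over $i$ and use (2). ∎

*Proof of Theorem 1.* Put $R=(100\,n\,\mathbb E|y_1|^p)^{1/p}$ and $L=5R$. By Markov's inequality, $\|y\|_p<R$ with probability at least $0.99$, and in that case $\|y+Le_i\|_p>4R$ for every $i$. Let $\phi(x)$ be the indicator of $f(A,Ax)>2R$.

Take $y$ independent of $A$, and fix $i$. With probability at least $0.97$, we have $\|y\|_p<R$ and the sketch is correct on both $y$ and $y+Le_i$. Then $\phi(y+Le_i)-\phi(y)=1$. Otherwise this difference is at least $-1$, so $\mathbb E_A\Delta_i\ge0.94$. We can therefore fix a matrix $A$ with $\sum_i(1-\Delta_i)\le0.06\,n$.

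These summands are nonnegative, so at most $n/4$ indices have $\Delta_i<1/2$. Since $\sum_i\tau_i=\operatorname{tr}P\le m$, at most $n/2$ indices have $\tau_i>2m/n$. At least $n/4$ indices remain, and Lemma 2 gives
$$\frac n4\cdot\frac14\cdot e^{-2L^2m/n}\le L^2,\qquad\text{that is,}\qquad m\ge\frac{n}{2L^2}\,\ln\frac{n}{16L^2}. \tag{3}$$

Here $n/L^2$ equals $n^{1-2/p}$ times a positive constant depending only on $p$. This proves the theorem for all large $n$. Decreasing $C_p$ covers the finitely many other $n$, because $m\ge1$: a sketch with no rows cannot meet the guarantee on both $0$ and $e_1$. ∎

**Remark.** Inequality (3) also holds when $p$ depends on $n$. The standard bound $(\mathbb E|y_1|^p)^{1/p}\le\sqrt{2p}$ gives $n/L^2\ge n^{1-2/p}/(5000p)$. So (3) covers both extremes discussed in [1]. It gives $\Omega(n)$ at $p=\ln n$, and a positive power of $\log n$ at $p=2+\Theta(\log\log n/\log n)$.

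## 3. A further application: the optimal dependence on the accuracy

This section is not needed for Theorem 1.

Consider sketches with relative error $\varepsilon$ and failure probability $\delta$, and write
$$t=\varepsilon^{-2}\ln(1/\delta).$$
For fixed $p$, estimating $\|x\|_p$ and estimating $\|x\|_p^p$ are equivalent up to a constant factor in $\varepsilon$. Ganguly and Woodruff [6] proved that
$$O\big(n^{1-2/p}\,t+n^{1-2/p}\,t^{2/p}\log n\big)$$
rows suffice. They showed that the first term is necessary whenever $t$ is at most a small constant times $n^{2/p}$. Their lower bound for the second term is $\Omega(n^{1-2/p}\varepsilon^{-2/p}\log^{2/p}(1/\delta)\log n)$, which falls short by a factor $\varepsilon^{-2/p}$. We recover this factor.

**Theorem 3.** *Fix $p>2$, put $c=\min\{\frac1{2p},\frac{p-2}{4p}\}$, and let $n$ be sufficiently large in terms of $p$. Suppose that $0<\varepsilon\le\frac1{40p}$, $0<\delta\le\frac1{2000}$ and $t\le n^c$. If a linear sketch with $m$ rows satisfies*
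$$\Pr\Big(\big|f(A,Ax)-\|x\|_p\big|\le\varepsilon\|x\|_p\Big)\ge1-\delta\qquad\text{for every }x\in\mathbb R^n,$$
*then*
$$m=\Omega_p\big(n^{1-2/p}\,t^{2/p}\log n\big)=\Omega_p\big(n^{1-2/p}\,\varepsilon^{-4/p}\log^{2/p}(1/\delta)\,\log n\big).$$

The restriction $t\le n^c$ is harmless, since for larger $t$ the first term of the upper bound dominates the second.

As in [6], we plant many spikes. The difference is that we plant about $t$ spikes under *both* hypotheses, at slightly different rates. We use three standard facts.

- **(a) Gaussian concentration** [9, Theorem 5.6]. If $G$ is $1$-Lipschitz for the Euclidean norm and $y\sim N(0,2I_n)$, then $\Pr(|G(y)-\mathbb EG(y)|>u)\le2e^{-u^2/4}$ for all $u>0$.
- **(b) Chernoff's bound.** If $X$ is binomial with mean $\mu$ and $0<u\le\mu$, then $\Pr(|X-\mu|>u)\le2e^{-u^2/(3\mu)}$.
- **(c) Overlap of distributions** [10, Section 2.4]. Distributions $\pi_0,\pi_1$ on a finite set satisfy $\sum_W\min\{\pi_0(W),\pi_1(W)\}\ge\frac12e^{-D(\pi_1\|\pi_0)}$. The Kullback–Leibler divergence $D$ is additive over products. For Bernoulli distributions with means $q_1$ and $q_0$ it is at most $(q_1-q_0)^2/(q_0(1-q_0))$.

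*Proof of Theorem 3.* Let $M=\mathbb E\|y\|_p$. Jensen's inequality gives
$$n^{1/p}\le n^{1/p}\,\mathbb E|y_1|\le M\le(n\,\mathbb E|y_1|^p)^{1/p}\le\sqrt{2p}\;n^{1/p}.$$
Set
$$K=40p,\qquad L=Mt^{-1/p},\qquad q_0=\frac tn,\qquad q_1=(1+K\varepsilon)\frac tn\le\frac{2t}n\le\frac12 .$$
Under hypothesis $j\in\{0,1\}$ the input is $x=y+L\mathbf 1_B$, where the set $B$ contains each coordinate independently with probability $q_j$. The variables $A$, $y$ and $B$ are independent.

**Step 1: the sketch distinguishes the hypotheses.** Let $u=2\sqrt{\ln(2n/\delta)}$, so that $u^2\le8\varepsilon^2t\ln(2n)$. Apply (b) to $|B|$, and apply (a) to $\|y\|_p$ and to each $y_i$. With probability at least $1-4\delta$,
$$\big||B|-nq_j\big|\le3\varepsilon t,\qquad\big|\|y\|_p-M\big|\le u,\qquad\|y\|_\infty\le u .$$
Assume these bounds, and let $y_B$ equal $y$ on $B$ and $0$ elsewhere. Then $\|y_B\|_p\le(3t)^{1/p}u$ and $\|x-y_B\|_p^p=\|y-y_B\|_p^p+M^p|B|/t$. By the triangle inequality,
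$$\Big|\|x\|_p-M\big(1+|B|/t\big)^{1/p}\Big|\le u+2\|y_B\|_p=O\big(\varepsilon t\sqrt{\ln n}\big).$$
This is at most $\varepsilon M$ for large $n$, because $t\le n^{1/(2p)}$.

Put $r_j=(1+nq_j/t)^{1/p}\le\sqrt3$. The function $w\mapsto w^{1/p}$ is $1$-Lipschitz on $[1,\infty)$, so $\big|\|x\|_p-r_jM\big|\le4\varepsilon M$. In particular $\|x\|_p\le2M$. Hence, with probability at least $1-5\delta$, the output of the sketch is within $6\varepsilon M$ of $r_jM$.

By the mean value theorem, $r_1-r_0\ge K\varepsilon/(3p)>12\varepsilon$. Let $\phi(x)$ be the indicator of $f(A,Ax)>(r_0+r_1)M/2$. By averaging, we can fix $A$ so that the two error probabilities of the test $\phi$ sum to at most $10\delta$.

**Step 2: the coordinates with small $\tau_i$.** With $\tau_i$ as in Lemma 2, put
$$\eta=\frac1{4K^2},\qquad H=\Big\{i:\tau_i>\frac m{\eta n}\Big\},\qquad\lambda=\frac{L^2m}{\eta n}.$$
Then $|H|\le\eta n$. For $z\in\mathbb R^n$ let $\Delta_i(z)=\mathbb E[\phi(y+z+Le_i)-\phi(y+z)]$. Lemma 2, applied to $\phi(\cdot+z)$, and Cauchy–Schwarz give
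$$\sum_{i\notin H}|\Delta_i(z)|\le L\sqrt n\,e^{\lambda/2}. \tag{4}$$

For $W\subseteq H$ let $a_W(q)=\mathbb E\,\phi(y+L\mathbf 1_{W\cup U})$, where $U$ contains each $i\notin H$ independently with probability $q$. This expectation is affine in the inclusion probability of each coordinate, so the chain rule gives
$$a_W'(q)=\sum_{i\notin H}\mathbb E\big[\Delta_i(L\mathbf 1_{W\cup U})\;\big|\;i\notin U\big].$$
For $q\le1/2$ each conditioning event has probability at least $1/2$. So (4) gives $|a_W'(q)|\le2L\sqrt n\,e^{\lambda/2}$. Since $q_1-q_0\le t/n$,
$$|a_W(q_1)-a_W(q_0)|\le\kappa:=\frac{2tL\,e^{\lambda/2}}{\sqrt n}.$$

**Step 3: the coordinates in $H$ are too few.** Let $\pi_j$ be the law of $B\cap H$ under hypothesis $j$. By (c),
$$D(\pi_1\|\pi_0)\le2\eta K^2\varepsilon^2t=\tfrac12\ln(1/\delta).$$
If $\kappa\le1/2$, then Steps 1 and 2 and fact (c) give
$$10\delta\ge\sum_W\Big[\pi_0(W)\,a_W(q_0)+\pi_1(W)\big(1-a_W(q_1)\big)\Big]\ge\frac12\sum_W\min\{\pi_0(W),\pi_1(W)\}\ge\frac{\sqrt\delta}4 .$$
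This is false for $\delta\le1/2000$. Therefore $\kappa>1/2$. Using $L^2\le2p\,n^{2/p}$ and $t\le n^{(p-2)/(4p)}$, we get
$$e^\lambda>\frac n{16t^2L^2}\ge\frac{n^{(p-2)/(2p)}}{32p}.$$
Thus $\lambda=\Omega_p(\log n)$, and
$$m=\frac{\eta n\lambda}{L^2}\ge\frac{\eta}{2p}\,n^{1-2/p}\,t^{2/p}\,\lambda=\Omega_p\big(n^{1-2/p}\,t^{2/p}\log n\big).\qquad∎$$

## References

[1] A. Andoni, H. L. Nguyễn, Y. Polyanskiy and Y. Wu. Tight lower bound for linear sketches of moments. ICALP 2013. arXiv:1306.6295.

[2] A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. FOCS 2011.

[3] E. Price and D. P. Woodruff. Applications of the Shannon–Hartley theorem to data streams and sparse recovery. ISIT 2012.

[4] Y. Li and D. P. Woodruff. A tight lower bound for high frequency moment estimation with small error. RANDOM 2013.

[5] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

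[6] S. Ganguly and D. P. Woodruff. High probability frequency moment sketches. ICALP 2018. arXiv:1805.10885.

[7] E. Gribelyuk, H. Lin, D. P. Woodruff, H. Yu and S. Zhou. Lifting linear sketches: optimal bounds and adversarial robustness. STOC 2025. arXiv:2503.19629.

[8] F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. *Probability Theory and Related Fields* 109 (1997), 417–424.

[9] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[10] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
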